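\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bE}{\mathbf E}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uR}{\underline R}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\begin{document}
\title{On the blow-up rate of the Calabi flow\\ and the integrability of its scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
In \cite{chen3}, X. X. Chen related the K energy, the Calabi energy and the geodesic distance in the space of K\"ahler potentials. Along the Calabi flow these are the energy, the squared speed and the displacement of a gradient flow. In this paper we combine his inequality with two monotonicity formulas to estimate the flow up to a finite singular time. The estimates hold on every compact K\"ahler manifold and in every K\"ahler class, with no assumption along the flow on curvature, Sobolev constant or symmetry. There are three results.
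\begin{enumerate}
\item The K\"ahler potential never moves faster than the self-similar rate, up to a logarithmic factor.
\item The scalar curvature lies in $L^q$ of space-time for every $q<4$. The exponent $4$ does not depend on the dimension, and our estimate fails above it.
\item Averaged against the norm of any holomorphic section, the Ricci curvature obeys the bound predicted by scaling, again up to a logarithm.
\end{enumerate}

\subsection{Chen's conjecture}
Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$. Calabi \cite{calabi} proposed to look for extremal metrics by the flow
\begin{equation}\label{eq:flow}
\frac{\p\varphi}{\p t}=R(\omega_\varphi)-\uR,\qquad \omega_\varphi=\omega+\ddb\varphi>0,
\end{equation}
where $R$ is the scalar curvature and $\uR$ is its average. The flow decreases the Calabi energy $Ca$. Lower bounds for $Ca$ were given by Donaldson \cite{donaldson} and Chen \cite{chen3}, and its infimum has since been identified in \cite{xia,hisamoto,liwang}.

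The flow itself is less well understood. It exists for a short time \cite{chenhe}, and it continues as long as $R$ is bounded \cite{chencheng}, or bounded in $L^q(M)$ for some $q>n$ \cite{lzz}. Chen conjectured that it exists for all time. Chen--Li--Wang--Zheng \cite{clwz} proved this for $n=2$, where the Calabi energy is scale invariant. The conjecture is false on $\CC P^{10}$ \cite{openai}, and examples on $\CC P^7$ have been reported by Kitamura (see \cite[\S1.1]{clwz}). So singularities do occur, and one would like to know how bad they can be. For $n\geq3$ the Calabi energy is supercritical and gives no control at small scales.

Throughout the paper $\varphi(t)$, $0\le t<T$, is a smooth solution of (\ref{eq:flow}). We write
\[
d\mu_\varphi=\frac{\omega_\varphi^n}{\int_M\omega^n},\qquad F=\log\frac{\omega_\varphi^n}{\omega^n},\qquad p=\frac1{2n+2},
\]
and we fix a number $\Lambda$ such that
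\begin{equation}\label{eq:data}
T+\|\varphi(0)\|_{L^\infty}+Ca(\varphi(0))+\int_M e^{pF(0)}\,d\mu_{\varphi(0)}\leq\Lambda .
\end{equation}
The letter $C$ denotes constants which depend only on $(M,\omega)$ and $\Lambda$.

\subsection{On the blow-up rate}
Equation (\ref{eq:flow}) is invariant under multiplying the metric and the potential by $k$ and the time by $k^2$. A self-similar singularity therefore has curvature of size $(T-t)^{-1/2}$, and its potential converges at the rate $(T-t)^{1/2}$.

\begin{theo}\label{th:rate}
For all $0\leq s<t<T$,
\[
\|\varphi(t)-\varphi(s)\|_{L^\infty}\leq C\sqrt{(t-s)\log\Big(2+\frac1{t-s}\Big)} .
\]
\end{theo}

Thus at every point the time averages of the scalar curvature satisfy a Type I bound up to a logarithm. For example, if $\gamma>\frac12$, there is no point $x$ with $|R(x,t)|\geq (T-t)^{-\gamma}$ for all $t$ near $T$. The exponent $\frac12$ is optimal, since the flow of \cite{openai} has $R(x,t)\sim a(T-t)^{-1/2}$ with $a>0$ at one point.

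For $n=2$ this modulus of continuity is due to Chen--Li--Wang--Zheng \cite[Proposition 3.3]{clwz}, and it is the first step in their proof that no singularity forms. Theorem \ref{th:rate} covers the dimensions in which singularities exist.

\subsection{On the integrability of the scalar curvature}
The Calabi energy bounds $R$ in $L^2$. Even if its dissipation controlled the full Hessian of $R$, and a uniform Sobolev inequality were available, the usual parabolic embedding would give only the space-time exponent $2+\frac4n$. We obtain a gain which does not deteriorate with $n$.

\begin{theo}\label{th:L4}
For every $\lambda\geq2$,
\begin{equation}\label{eq:tail}
\int_0^T\!\!\int_M\big(|R-\uR|-\lambda\big)_+^2\,d\mu_\varphi\,dt\leq C\,\frac{\log\lambda}{\lambda^2}\;Ca(\varphi(0)).
\end{equation}
Consequently, for every $1\le q<4$,
\begin{equation}\label{eq:Lq}
\int_0^T\!\!\int_M|R|^q\,d\mu_\varphi\,dt\leq C(M,\omega,\Lambda,q).
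\end{equation}
\end{theo}

For $q>4$ the estimate (\ref{eq:Lq}) is false in every dimension $n\geq2$ (Example \ref{ex:sharp}). On a threefold we may take $3<q<4$. Then the norm $\|R\|_{L^q(M)}$, which governs the continuation of the flow by \cite{lzz}, has integrable $q$-th power up to the time $T$.

\subsection{On the Ricci curvature at the parabolic scale}
In Definition \ref{def:adm} we introduce {\it admissible weights of level $k$}. They exist in every K\"ahler class. The model case is that $\omega$ is the curvature form of a Hermitian line bundle $(L,h)$ and $\Theta=|\sigma|^2_{h^m}$ for a nonzero holomorphic section $\sigma$ of $L^m$. This weight has level $m+k_0$, where $k_0$ depends only on $(M,\omega)$. In bounded geometry such weights can concentrate on a ball of radius $k^{-1/2}$. Scaling predicts $|\Ric|^2\lesssim k^2$ on that ball, with a time unit $k^{-2}$.

\begin{theo}\label{th:ricci}
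There is $k_1=k_1(M,\omega,\Lambda)$ with the following property. Let $\Theta$ be an admissible weight of level $k\geq k_1$, and let $\nu_t$ be the probability measure proportional to $\Theta\,e^{-k\varphi+pF}\omega_\varphi^n$ at time $t$. Then for $0\leq t_1<t_2<T$,
\[
\int_{t_1}^{t_2}\!\!\int_M|\Ric(\omega_\varphi)|^2\,d\nu_t\,dt\leq C\big(k^2(t_2-t_1)+\log k\big).
\]
The constant does not depend on $\Theta$ or $k$.
\end{theo}

These theorems do not decide Chen's conjecture in the remaining dimensions $3\leq n\leq6$. The scale invariant space-time exponent for $R$ is $n+2$, which is $5$ on a threefold, and we reach only the exponents below $4$. We also do not know whether the logarithms can be removed.

\medskip
\noindent{\bf Organization:} Section 2 collects the known results that we use. Section 3 proves the two monotonicity formulas. Theorem \ref{th:rate} is proved in Section 4, and Theorems \ref{th:L4} and \ref{th:ricci} in Section 5.

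\medskip
\noindent{\bf Acknowledgment:} The closest earlier work is \cite{clwz}. Weighted volumes of the shape (\ref{eq:B}) are differentiated along the flow on surfaces in \cite[Lemma 3.2.1]{clwz}, with an error term quadratic in the curvature of the weight. The purpose of our admissibility condition is that no such term appears. That paper also compares the velocity of the flow with the velocity of a geodesic chord in order to truncate the scalar curvature. The gain of half a time derivative behind Theorem \ref{th:L4} is familiar for convex gradient flows in Hilbert space; see Savar\'e \cite{savare}. Lemma \ref{lem:approx} adapts Demailly's gluing of local Bergman kernels \cite{demailly}.

\section{Brief outline of known results}
\subsection{Conventions}
We write $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ and $\Ric(\omega)=-\ddb\log\det g$. The symbols $\Ric$, $R=\tr\Ric$, $\Delta=\tr\ddb$, and all traces and pointwise norms, refer to $\omega_\varphi$ unless another metric is indicated. Then $R^2\leq n|\Ric|^2$ and
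\[
\ddb F=\Ric(\omega)-\Ric .
\]
If $\theta$ is a closed real $(1,1)$-form and $w$ is a smooth function, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_M\langle\theta,\ddb w\rangle\,d\mu_\varphi=\int_M(\tr\theta)\,\Delta w\,d\mu_\varphi .
\end{equation}
The Calabi energy and the K energy $\bE$ are defined by
\[
Ca(\varphi)=\int_M(R-\uR)^2\,d\mu_\varphi,\qquad d\bE_\varphi(v)=-\int_M(R-\uR)\,v\,d\mu_\varphi .
\]
Along the flow, $Ca$ is non-increasing \cite{calabi,chenhe}, and
\begin{equation}\label{eq:evol}
\frac{d\bE}{dt}=-Ca,\qquad \frac{\p F}{\p t}=\Delta R,\qquad \frac{\p}{\p t}\,d\mu_\varphi=\Delta R\;d\mu_\varphi .
\end{equation}

\subsection{Geodesics and the K energy}
Let $\cH$ be the space of smooth K\"ahler potentials; we do not divide by constants. Let $d$ be the distance of the Mabuchi metric $\|v\|_\varphi^2=\int_Mv^2d\mu_\varphi$. Any $\varphi_0,\varphi_1\in\cH$ are joined by a weak geodesic with bounded Laplacian, parametrized by $[0,1]$ \cite{chen1}. Its initial velocity $v$ satisfies
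\begin{gather}
\|v\|_{\varphi_0}=d(\varphi_0,\varphi_1),\qquad \|v\|_{L^\infty}\leq\|\varphi_1-\varphi_0\|_{L^\infty},\label{eq:geod}\\
\bE(\varphi_0)-\bE(\varphi_1)\leq\int_M\big(R(\omega_{\varphi_0})-\uR\big)\,v\,d\mu_{\varphi_0}.\label{eq:chen}
\end{gather}
The equality in (\ref{eq:geod}) is from \cite{chen1}. The inequality holds because at parameter $x$ the geodesic lies between $\varphi_0-x\|\varphi_1-\varphi_0\|_{L^\infty}$ and $(1-x)\varphi_0+x\varphi_1$. Inequality (\ref{eq:chen}) is the main step in the proof of \cite[Theorem 1.2]{chen3}; a proof for weak geodesics is given by Berman--Berndtsson \cite{bb}.

By Darvas \cite{darvas}, $\int_M|\varphi|\,d\mu_0\leq C\,d(0,\varphi)$. The Green formula for $\omega$ gives $0\le\sup\varphi-\int_M\varphi\,d\mu_0\le C$. Hence
\begin{equation}\label{eq:sup}
\big|\sup_M\varphi\big|\leq C\big(1+d(0,\varphi)\big),\qquad\varphi\in\cH .
\end{equation}

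\subsection{Three results from complex analysis}
\begin{enumerate}
\item {\it Ko\l odziej's estimate} \cite{kolodziej,ddghkz}. If $\varphi\in\cH$ and $\int_Me^{(1+p)F}d\mu_0\leq K$, then $\|\varphi-\sup\varphi\|_{C^\alpha(M,\omega)}\leq K'$, where $\alpha\in(0,1)$ and $K'$ depend only on $M,\omega,p,K$.
\item {\it The comparison principle} \cite{gz}. If $u,v$ are bounded $\omega$-plurisubharmonic functions, then $\mu_v(\{u<v\})\leq\mu_u(\{u<v\})$.
\item {\it H\"ormander's estimate} \cite[Theorem 4.4.2]{hormander}. Let $B\subset\CC^n$ be a ball, $\Phi$ a plurisubharmonic function on $B$, and $\eta$ a $\bar\p$-closed $(0,1)$-form with $\int_B|\eta|^2e^{-\Phi}<\infty$. Then $\bar\p h=\eta$ has a solution with $\int_B|h|^2e^{-\Phi}\leq C_B\int_B|\eta|^2e^{-\Phi}$, where $C_B$ depends only on $B$.
\end{enumerate}

\section{On two monotonicity formulas}
\subsection{Definitions and main results}
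Suppose for a moment that $[\omega]$ is the class of a line bundle $L$. The two formulas say roughly that, along the flow, the $L^2$ norm of a holomorphic section of $kL+K_M$ cannot decrease quickly, and that of a section of $kL-pK_M$ cannot increase quickly. The second bundle does not exist in general, and neither does $L$. However, the proof uses only two holomorphic derivatives of a section, which suggests the following definition.

For a smooth real function $\Psi$ on an open subset of $\CC^n$, consider the Hermitian matrix
\[
J(\Psi)=\left(\frac{\p^\gamma\bar\p^{\gamma'}\Psi}{\gamma!\,\gamma'!}\right)_{|\gamma|,|\gamma'|\leq2}.
\]
A positive semidefinite matrix is a sum of positive semidefinite matrices of rank at most one. So $J(\Psi)(x)\geq0$ if and only if there are finitely many holomorphic germs $f_a$ at $x$ with
\begin{equation}\label{eq:jet}
J(\Psi)(x)=J\Big(\sum_a|f_a|^2\Big)(x).
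\end{equation}
It follows that the condition $J(\Psi)\geq0$ is independent of the holomorphic coordinates, and is preserved by sums and products.

\begin{defi}\label{def:adm}
Let $k>0$ be a real number. A smooth real function $\Theta\not\equiv0$ on $M$ is an {\bf admissible weight of level $k$} if, in every chart in which $\omega=\ddb\rho$, the function
\[
\Psi=\Theta\,e^{k\rho}(\det g)^{-p}
\]
satisfies $J(\Psi)\geq0$.
\end{defi}

A change of chart or of $\rho$ multiplies $\Psi$ locally by $|e^h|^2$ with $h$ holomorphic. It is therefore enough to check the condition at each point in one chart. By (\ref{eq:jet}), an admissible weight is non-negative, and
\begin{equation}\label{eq:logpsh}
k\omega+p\Ric(\omega)+\ddb\log\Theta\geq0\qquad\text{on }\{\Theta>0\}.
\end{equation}

\begin{ex}\label{ex:one}
The constant $1$ is admissible of every sufficiently large level $k$. Indeed, given $x$, multiply $e^{k\rho}(\det g)^{-p}$ by a factor $|e^h|^2$ which removes the pluriharmonic terms of degree at most two from the Taylor series of its logarithm at $x$. In the coordinates $\zeta=\sqrt k\,(z-x)$ the result converges in $C^4$ near $0$, uniformly in $x$, to $\exp\big(g_{i\bar j}(x)\zeta^i\bar\zeta^j\big)$ as $k\to\infty$. The matrix $J$ of this limit at $0$ is positive definite.
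\end{ex}

We fix $k_0\geq\max(2,|\uR|)$ such that $-k_0\omega\leq\Ric(\omega)\leq k_0\omega$ and such that $1$ is admissible of level $k_0$. By the product rule, the weight $|\sigma|^2_{h^m}$ of Section 1.4 is admissible of level $m+k_0$. Put $c_n=(2n+1)^2$.

\begin{theo}\label{th:A}
Let $k\geq k_0$ and let $\psi\in\cH$ be independent of time. Then
\[
\cA(t)=\int_Me^{(k-k_0)\psi-k\varphi(t)}\,d\mu_0
\]
satisfies $\cA'\geq-c_nk^2\cA$.
\end{theo}

\begin{theo}\label{th:B}
Let $\Theta$ be an admissible weight of level $k\geq k_0$, independent of time, and set
\begin{equation}\label{eq:B}
w=\Theta\,e^{-k\varphi+pF},\qquad \cB(t)=\int_Mw\,d\mu_\varphi .
\end{equation}
Then
\[
\cB'+\frac p4\int_M|\Ric|^2\,w\,d\mu_\varphi\leq c_nk^2\,\cB .
\]
\end{theo}

\subsection{Proof of Theorem \ref{th:A}}
Put $G=e^{(k-k_0)\psi-k\varphi-F}$, so that $\cA=\int_MG\,d\mu_\varphi$. We have
\[
\ddb\log G=(k-k_0)\omega_\psi+\big(k_0\omega-\Ric(\omega)\big)+\Ric-k\omega_\varphi\geq\Ric-k\omega_\varphi .
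\]
Hence $\Delta G\geq G\,\Delta\log G\geq(R-nk)G$. Integration gives $\int_MRG\,d\mu_\varphi\leq nk\cA$; this is the classical Bochner argument for holomorphic $n$-forms. Therefore
\[
\cA'=-k\int_M(R-\uR)\,G\,d\mu_\varphi\geq-(n+1)k^2\cA\geq-c_nk^2\cA .
\]
\qed

\subsection{Proof of Theorem \ref{th:B}}
We need a Bochner formula with one more derivative. It concerns a single metric and does not involve the flow.

\begin{lem}\label{lem:bochner}
Let $\varphi\in\cH$, let $\Theta$ be admissible of level $k$, and define $w$ by (\ref{eq:B}). Then
\[
(1-p)\int_MR\,\Delta w\,d\mu_\varphi\leq\int_M\Big(n(n+1)k^2-\frac p2|\Ric|^2\Big)w\,d\mu_\varphi .
\]
\end{lem}

\begin{proof}
Introduce the globally defined forms and functions
\[
\beta=k\omega_\varphi+p\Ric,\qquad b=\tr\beta=nk+pR,\qquad S=\ddb w+w\beta,\qquad u=\tr S=\Delta w+bw .
\]
We claim that
\begin{equation}\label{eq:Q}
Q:=\Delta u-|\beta|^2w+2\operatorname{Re}\langle\p b,\p w\rangle+\langle2\beta-\Ric,S\rangle+bu\;\geq\;0 .
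\end{equation}
In a chart, $w=\Psi e^W$, where $\Psi$ is as in Definition \ref{def:adm} and
\[
W=p\log\det g_\varphi-k(\rho+\varphi),\qquad\ddb W=-\beta .
\]
The expression $Q$ is linear in $\Psi$, and each of its terms contains at most two holomorphic and two antiholomorphic derivatives of $\Psi$. So $Q(x)$ is a linear function of $J(\Psi)(x)$. By (\ref{eq:jet}), it suffices to prove $Q(x)\geq0$ when $w=|f|^2e^W$ with $f$ holomorphic near $x$.

Take normal coordinates for $\omega_\varphi$ at $x$. Replacing $(f,W)$ by $(fe^h,W-2\operatorname{Re}h)$ with $h$ holomorphic, we may assume $W(x)=0$ and $dW(x)=0$. Put $\xi_i=\p_if+f\,\p_iW$. Near $x$ we have
\[
S_{i\bar j}=\xi_i\bar\xi_j\,e^W,\qquad u=g_\varphi^{i\bar j}\xi_i\bar\xi_j\,e^W,\qquad \p_{\bar i}w=f\bar\xi_i\,e^W,\qquad \p_{\bar l}\xi_i=-\beta_{i\bar l}f .
\]
Since $\beta$ is closed, at $x$ we have
\[
\sum_l\p_l\p_{\bar l}\xi_i=-f\,\p_ib-\sum_l\beta_{i\bar l}\,\xi_l .
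\]
Now apply $\Delta$ to $u$ at $x$. The second derivatives of $g_\varphi^{i\bar j}$ contribute $\langle\Ric,S\rangle$, and those of $e^W$ contribute $-bu$. Thus
\begin{align*}
\Delta u&=\sum_{i,l}\Big(|\p_l\xi_i|^2+|\p_{\bar l}\xi_i|^2+2\operatorname{Re}\big(\bar\xi_i\,\p_l\p_{\bar l}\xi_i\big)\Big)+\langle\Ric,S\rangle-bu\\
&=\sum_{i,l}|\p_l\xi_i|^2+|\beta|^2w-2\operatorname{Re}\langle\p b,\p w\rangle-\langle2\beta-\Ric,S\rangle-bu .
\end{align*}
So $Q(x)=\sum|\p_l\xi_i|^2\geq0$, which proves the claim.

Next we integrate (\ref{eq:Q}) against $d\mu_\varphi$. The first term integrates to zero and the third to $-2\int b\,\Delta w$. By (\ref{eq:stokes}),
\[
\int\langle2\beta-\Ric,S\rangle=\int(2b-R)\,\Delta w+\int\big(2|\beta|^2-\langle\Ric,\beta\rangle\big)w .
\]
The last term gives $\int b\,\Delta w+\int b^2w$. Adding these, and using $b-R=nk-(1-p)R$, we obtain
\[
(1-p)\int R\,\Delta w\leq\int\big(|\beta|^2+b^2-\langle\Ric,\beta\rangle\big)w .
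\]
Finally,
\[
|\beta|^2+b^2-\langle\Ric,\beta\rangle=n(n+1)k^2+\big(2(n+1)p-1\big)kR+p^2R^2-p(1-p)|\Ric|^2 .
\]
The term linear in $R$ vanishes by the choice of $p$. Since $R^2\leq n|\Ric|^2$, the last two terms add up to at most $-p\big(1-(n+1)p\big)|\Ric|^2=-\frac p2|\Ric|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
By (\ref{eq:flow}) and (\ref{eq:evol}),
\[
\cB'=(1+p)\int_MR\,\Delta w\,d\mu_\varphi-k\int_M(R-\uR)\,w\,d\mu_\varphi .
\]
Since $1<\frac{1+p}{1-p}<2$, Lemma \ref{lem:bochner} bounds the first term by
\[
\int_M\Big(2n(n+1)k^2-\frac p2|\Ric|^2\Big)w\,d\mu_\varphi .
\]
For the second term we use
\[
-k(R-\uR)\leq k\sqrt n\,|\Ric|+k^2\leq\frac p4|\Ric|^2+\big(2n(n+1)+1\big)k^2 .
\]
As $4n(n+1)+1=c_n$, the theorem follows.
\end{proof}

\section{On the blow-up rate}
We first use Theorem \ref{th:B} at the fixed level $k_0$ to get a H\"older bound in space. With this bound, integrals at level $k$ determine suprema up to a power of $k$. We then let $k$ grow.

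\subsection{A H\"older estimate in space}
\begin{lem}\label{lem:holder}
There is $\alpha=\alpha(M,\omega,\Lambda)\in(0,1)$ such that, for all $t<T$,
\[
\int_Me^{pF}\,d\mu_\varphi\leq C,\qquad\|\varphi(t)\|_{C^\alpha(M,\omega)}\leq C .
\]
\end{lem}

\begin{proof}
The speed of the flow in $\cH$ is $\sqrt{Ca}\leq\sqrt\Lambda$. By (\ref{eq:data}) and (\ref{eq:geod}), $d(0,\varphi(t))\leq\Lambda+\Lambda^{3/2}$. So $|\sup\varphi(t)|\leq C$ by (\ref{eq:sup}). Theorem \ref{th:B} with $\Theta=1$ and $k=k_0$ now gives
\[
\int_Me^{(1+p)F}d\mu_0=\int_Me^{pF}d\mu_\varphi\leq e^{k_0\sup\varphi(t)}\,\cB(t)\leq C\,\cB(0)\leq C .
\]
Ko\l odziej's estimate gives the second assertion.
\end{proof}

\subsection{Weighted volumes and suprema}
In this subsection and the next, $\varphi=\varphi(t)$ is a fixed time slice. We use only the bounds of Lemma \ref{lem:holder}.

\begin{lem}\label{lem:mass}
Let $v\not\equiv-\infty$ be $\omega$-plurisubharmonic, and let $0<\epsilon\leq\frac12$. Then
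\[
\mu_\varphi\big(\{v-\varphi>\sup(v-\varphi)-\epsilon\}\big)\geq\epsilon^{C}.
\]
\end{lem}

\begin{proof}
We may assume $\sup(v-\varphi)=0$. Replacing $v$ by $\max(v,\varphi-1)$ does not change the set in question, so we may also assume $|v|\leq C_0:=\|\varphi\|_{L^\infty}+1$. Put $\delta=\epsilon/(4C_0)$ and $v'=(1-\delta)v$. Then $|v'-v|\leq\epsilon/4$ and $\omega_{v'}\geq\delta\omega$. The function $v'-\varphi$ attains its maximum $D\geq-\epsilon/4$ at some point $x$, and
\[
U:=\{\varphi+D-\epsilon/2<v'\}\subset\{v-\varphi>-\epsilon\}.
\]
By the comparison principle, $\mu_\varphi(U)\geq\mu_{v'}(U)\geq\delta^n\mu_0(U)$.

The function $h=\varphi+D-v'$ is non-negative and vanishes at $x$. By the sub-mean value inequality for $\rho+v'$ and the H\"older bound for $\varphi$, the mean of $h$ over a coordinate ball of radius $r$ about $x$ is at most $Cr^\alpha$. Choose $r=C^{-1}\epsilon^{1/\alpha}$ so that this mean is at most $\epsilon/4$. Then $U=\{h<\epsilon/2\}$ contains at least half of the ball. Hence $\mu_\varphi(U)\geq C^{-1}\epsilon^{n+2n/\alpha}$.
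\end{proof}

\begin{lem}\label{lem:sup}
Let $\Theta$ be admissible of level $k\geq k_0$, and put $D=\sup_M(\log\Theta-k\varphi)$. Then the integral $\cB$ in (\ref{eq:B}) satisfies
\[
D-C\log k\leq\log\cB\leq D+C .
\]
\end{lem}

\begin{proof}
The upper bound is immediate from Lemma \ref{lem:holder}. For the lower bound, put $v=(k+k_0)^{-1}\log\Theta$. It is continuous with values in $[-\infty,\infty)$, and by (\ref{eq:logpsh}) it is $\omega$-plurisubharmonic where it is finite. Hence it is $\omega$-plurisubharmonic on $M$. Moreover,
\[
\log\Theta-k\varphi=(k+k_0)(v-\varphi)+k_0\varphi .
\]
Lemma \ref{lem:mass} with $\epsilon=(k+k_0)^{-1}$ gives a set $U$ with $\mu_\varphi(U)\geq m:=k^{-C}$ on which $\log\Theta-k\varphi\geq D-C$. Since $d\mu_\varphi=e^Fd\mu_0$, the set $\{e^F<m/2\}$ has $\mu_\varphi$-measure at most $m/2$. Integrating over the rest of $U$, we get $\cB\geq e^{D-C}(m/2)^{1+p}$.
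\end{proof}

\subsection{Approximation by admissible weights}
\begin{lem}\label{lem:approx}
There is $k_1=k_1(M,\omega,\Lambda)\geq k_0$ such that for every $k\geq k_1$ there is an admissible weight $\Theta$ of level $k$ with
\[
|\log\Theta-k\varphi|\leq C\log k .
\]
\end{lem}

\begin{proof}
Let $B_r\subset\CC^n$ be the ball of radius $r$ about $0$. Choose finitely many charts $z_j$, each with image a neighborhood of $\bar B_4$, such that the sets $\{|z_j|<1\}$ cover $M$. In the $j$-th chart write $\omega=\ddb\rho_j$ and $r_j=-p\log\det g$. Fix $a\geq1$ with $\ddb|z_j|^2\leq a\omega$ on $B_4$ for all $j$.

Let $N\geq1$ be a constant to be chosen. Put $\ell=N\log k$ and $\delta=(a\ell+k_0)/k$, and take $k$ so large that $\delta\leq1$. On $B_4$ define
\[
\Phi_j=k\big(\rho_j+(1-\delta)\varphi\big)+r_j+\ell\,(1-|z_j|^2).
\]
Then $\ddb\Phi_j\geq(k\delta-k_0-a\ell)\,\omega=0$. Since $\ell\leq k$, the $C^\alpha$ norm of $\Phi_j$ is at most $Ck$. So $\Phi_j$ oscillates by at most $C$ on balls of radius $r=k^{-1/\alpha}$, with $C$ independent of $N$.

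Let $H_j$ be the Hilbert space of holomorphic functions on $B_4$ with norm $\int|f|^2e^{-\Phi_j}$, and let $K_j=\sum_m|f_m|^2$ for an orthonormal basis $(f_m)$.

\medskip
\noindent{\bf Claim:} There is $C_1$, independent of $N$, such that
\begin{equation}\label{eq:bergman}
k^{-C_1}e^{\Phi_j(x)}\,{\rm Id}\leq J(K_j)(x)\leq k^{C_1}e^{\Phi_j(x)}\,{\rm Id},\qquad x\in B_3 .
\end{equation}

Indeed, $J(K_j)(x)=EE^*$, where $E$ sends $f\in H_j$ to its vector of Taylor coefficients of degree at most two at $x$. The Cauchy estimates on the ball of radius $r$ about $x$ give $\|E\|^2\leq Cr^{-2n-4}e^{\Phi_j(x)}$, which is the upper bound.

For the lower bound, let $P$ be a polynomial of degree at most two in $z-x$ whose coefficient vector has length one. Let $\chi_r$ be a cut-off function equal to $1$ for $|z-x|\leq r/2$, supported in $|z-x|<r$, with $|\bar\p\chi_r|\leq C/r$. Apply H\"ormander's estimate with the weight $\Phi_j+(2n+4)\log|z-x|$. We get a solution of $\bar\p h=P\,\bar\p\chi_r$ with
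\[
\int_{B_4}|h|^2\,|z-x|^{-2n-4}e^{-\Phi_j}\leq Cr^{-6}e^{-\Phi_j(x)} .
\]
Near $x$ the function $h$ is holomorphic, and it must vanish to order at least three at $x$. So $\chi_rP-h\in H_j$ has Taylor polynomial $P$, and its squared norm is at most $Cr^{-6}e^{-\Phi_j(x)}$. Hence $EE^*\geq C^{-1}r^6e^{\Phi_j(x)}\,{\rm Id}$. This proves the claim.

\medskip
Fix a cut-off function $0\leq\chi\leq1$ with compact support in $B_3$, equal to $1$ near $\bar B_2$. Define
\[
\Theta=\sum_j\chi(z_j)\,K_j\,e^{-k\rho_j-r_j}.
\]
To check admissibility at a point $x$, we work in a chart $i$ with $|z_i(x)|<1$. There
\[
\Psi=\sum_j\chi(z_j)\,K_j\,e^{q_{ij}},\qquad q_{ij}=k(\rho_i-\rho_j)+r_i-r_j .
\]
The functions $q_{ij}$ are pluriharmonic, and their derivatives of order at most four are $O(k)$. Let $G$ be the value of $\exp\big(k(\rho_i+(1-\delta)\varphi)+r_i\big)$ at $x$, so that $e^{\Phi_j+q_{ij}}=G\,e^{\ell(1-|z_j|^2)}$ at $x$. The contributions to $J(\Psi)(x)$ are of three kinds.
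\begin{enumerate}
\item The term $j=i$ contributes at least $k^{-C_1}G\,{\rm Id}$, by (\ref{eq:bergman}).
\item Any other term with $|z_j(x)|\leq2$ contributes a positive semidefinite matrix, because near $x$ it is a sum of squared moduli of holomorphic functions.
\item A term with $2<|z_j(x)|<3$ contributes a matrix of norm at most $Ck^{C_1+4}e^{-3\ell}G=Ck^{C_1+4-3N}G$, by (\ref{eq:bergman}), the chain rule and the Leibniz rule.
\end{enumerate}
Choose $3N=2C_1+5$. Then $J(\Psi)(x)\geq0$ once $k\geq k_1$, so $\Theta$ is admissible.

Finally, $K_j$ is the diagonal entry of $J(K_j)$ with $\gamma=\gamma'=0$. So (\ref{eq:bergman}) gives
\[
k^{-C_1}\leq\Theta\,e^{-k(1-\delta)\varphi}\leq Ck^{C_1+N}.
\]
Since $k\delta\,\|\varphi\|_{L^\infty}\leq C\log k$, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}
\begin{prop}\label{prop:k}
For $k\geq k_1$ and $0\leq s<t<T$,
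\[
k\,\|\varphi(t)-\varphi(s)\|_{L^\infty}\leq c_nk^2(t-s)+C\log k .
\]
\end{prop}

\begin{proof}
Apply Theorem \ref{th:A} on $[s,t]$ with $\psi=\varphi(t)$. It gives $\cA(s)\leq e^{c_nk^2(t-s)}\cA(t)$. Since $|\varphi(t)|\leq C$, this implies
\[
\int_Me^{k(\varphi(t)-\varphi(s))}\,d\mu_0\leq Ce^{c_nk^2(t-s)} .
\]
By Lemma \ref{lem:holder}, the exponent on the left is within $C$ of its maximum on a ball of radius $k^{-1/\alpha}$. This ball has $\mu_0$-measure at least $k^{-C}$. Hence
\[
k\sup_M\big(\varphi(t)-\varphi(s)\big)\leq c_nk^2(t-s)+C\log k .
\]

For the other direction, let $\Theta$ be the weight which Lemma \ref{lem:approx} attaches to $\varphi(s)$. Lemma \ref{lem:sup}, at the times $s$ and $t$, gives
\[
\log\cB(s)\leq C\log k,\qquad\log\cB(t)\geq k\sup_M\big(\varphi(s)-\varphi(t)\big)-C\log k .
\]
By Theorem \ref{th:B}, $\log\cB(t)\leq\log\cB(s)+c_nk^2(t-s)$. The proposition follows.
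\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Put $\tau=t-s$ and $k=\sqrt{\tau^{-1}\log(2+\tau^{-1})}$. Then $\log k\leq\log(2+\tau^{-1})=k^2\tau$. If $k\geq k_1$, Proposition \ref{prop:k} gives $\|\varphi(t)-\varphi(s)\|_{L^\infty}\leq Ck\tau$, which is the assertion. If $k<k_1$, then $\tau\geq k_1^{-2}\log2$, and the assertion follows from $|\varphi|\leq C$.
\end{proof}

\section{On the curvature along the flow}
\subsection{The scalar curvature}
The next lemma shows that when little Calabi energy is lost, the scalar curvature is close in $L^2$ to the velocity of a geodesic chord. Theorem \ref{th:rate} bounds that velocity pointwise. We write $Ca(t)=Ca(\varphi(t))$.

\begin{lem}\label{lem:chord}
Let $0\leq s<s+\tau<T$ and suppose that $\|\varphi(s+\tau)-\varphi(s)\|_{L^\infty}\leq\lambda\tau$. Then at time $s$,
\begin{equation}\label{eq:chord}
\int_M\big(|R-\uR|-\lambda\big)_+^2\,d\mu_{\varphi(s)}\leq Ca(s)-Ca(s+\tau).
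\end{equation}
\end{lem}

\begin{proof}
Let $v$ be the initial velocity of the geodesic from $\varphi(s)$ to $\varphi(s+\tau)$. Put
\[
f=R(\omega_{\varphi(s)})-\uR,\qquad h=\frac v\tau,\qquad m=\frac1\tau\int_s^{s+\tau}Ca(t)\,dt .
\]
Norms and inner products are those of $L^2(d\mu_{\varphi(s)})$. By (\ref{eq:chen}) and (\ref{eq:evol}),
\[
\langle f,h\rangle\geq\frac{\bE(\varphi(s))-\bE(\varphi(s+\tau))}{\tau}=m .
\]
The distance is at most the length of the flow line, so (\ref{eq:geod}) gives
\[
\|h\|^2\leq\Big(\frac1\tau\int_s^{s+\tau}\sqrt{Ca(t)}\,dt\Big)^2\leq m .
\]
Therefore $\|f-h\|^2\leq Ca(s)-m\leq Ca(s)-Ca(s+\tau)$. By (\ref{eq:geod}) we also have $|h|\leq\lambda$, so $(|f|-\lambda)_+\leq|f-h|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:L4}]
Let $C_2\geq1$ be the constant in Theorem \ref{th:rate}. Given $\lambda\geq2$, put
\[
\tau=3C_2^2\,\lambda^{-2}\log\lambda .
\]
Then $\log(2+\tau^{-1})\leq\log(2+\lambda^2)\leq3\log\lambda$. So Theorem \ref{th:rate} gives $\|\varphi(s+\tau)-\varphi(s)\|_{L^\infty}\leq\lambda\tau$ whenever $s+\tau<T$, and (\ref{eq:chord}) holds for these $s$. Set $Ca(t)=0$ for $t\geq T$. Then (\ref{eq:chord}) holds trivially for the remaining $s<T$. Integrating in $s$, we find that the left side of (\ref{eq:tail}) is at most
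\[
\int_0^\infty\big(Ca(s)-Ca(s+\tau)\big)\,ds=\int_0^\tau Ca(s)\,ds\leq\tau\,Ca(0).
\]
This proves (\ref{eq:tail}). In particular,
\[
\int_0^T\mu_{\varphi(t)}\big(\{|R-\uR|>2\lambda\}\big)\,dt\leq C\lambda^{-4}\log\lambda,\qquad\lambda\geq2 .
\]
Multiplying by $\lambda^{q-1}$ and integrating in $\lambda$ gives (\ref{eq:Lq}) for $q<4$.
\end{proof}

\begin{ex}\label{ex:sharp}
The bound (\ref{eq:Lq}) fails for $q>4$. Take a real function $f\in C_c^\infty(\CC^2)$ such that $\ddb(|z|^2+f)$ is a K\"ahler form with $R(0)\neq0$. On a fixed flat torus of complex dimension two, start the flow from $\epsilon^2f(z/\epsilon)$. By scale invariance the Calabi energy does not depend on $\epsilon$, and the potential and the volume ratio are uniformly bounded.

After rescaling, these are periodic initial data on $\CC^2$ with uniformly positive metrics and uniform bounds on all derivatives. By the short-time Schauder theory, the rescaled flows exist for a time $t_0$ independent of $\epsilon$, during which $|R|$ has a uniform positive lower bound on a fixed ball. With $T=t_0\epsilon^4$, condition (\ref{eq:data}) holds with $\Lambda$ independent of $\epsilon$, while
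\[
\int_0^T\!\!\int_M|R|^q\,d\mu_\varphi\,dt\geq c\,\epsilon^{8-2q}
\]
for some $c>0$ independent of $\epsilon$. Products with a flat torus give the same conclusion for every $n\geq2$.
\end{ex}

\subsection{The Ricci curvature}
\begin{proof}[Proof of Theorem \ref{th:ricci}]
Divide the inequality of Theorem \ref{th:B} by $\cB$ and integrate in time:
\[
\frac p4\int_{t_1}^{t_2}\!\!\int_M|\Ric|^2\,d\nu_t\,dt\leq c_nk^2(t_2-t_1)+\log\cB(t_1)-\log\cB(t_2).
\]
By Lemma \ref{lem:sup} and then Proposition \ref{prop:k},
\[
\log\cB(t_1)-\log\cB(t_2)\leq k\,\|\varphi(t_2)-\varphi(t_1)\|_{L^\infty}+C\log k\leq c_nk^2(t_2-t_1)+C\log k .
\]
The two inequalities together prove the theorem.
\end{proof}

\end{document}
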